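# Optimal regularity assumptions for path-dependent Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the backward Kolmogorov equation of a finite-dimensional SDE whose drift and possibly degenerate diffusion coefficient depend on the past. If the coefficients and the terminal condition have a bounded Lipschitz Fréchet derivative in the uniform norm, the Feynman–Kac functional is the unique solution, and it satisfies the equation at every path for almost every time. No weaker modulus of continuity of the derivative suffices, even for the heat equation. The second-order term is defined by a parabolic Taylor expansion. For $C^2$ data it agrees with the Fréchet and Dupire derivatives outside a countable set of times. For $C^{1,1}$ data those derivatives can fail to exist at almost every time.

## 1. Introduction

Let $W$ be an $m$-dimensional Brownian motion, and let $X^{t,x}$ solve in $\mathbb R^d$
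$$
dX(s)=b(s,X)\,ds+\sigma(s,X)\,dW(s),\quad s\in[t,T],\qquad X=x\ \text{ up to time }t, \tag{1}
$$
where $b(s,\cdot)$ and $\sigma(s,\cdot)$ depend on the path up to time $s$. Write $\sigma_1,\dots,\sigma_m$ for the columns of $\sigma$. One expects $u(t,x)=\mathbb E\,\Phi(X^{t,x})$ to solve
$$
\partial_tu+b\cdot\nabla u+\frac12\sum_{j=1}^m\nabla^2u(\sigma_j,\sigma_j)=0,\qquad u(T,\cdot)=\Phi . \tag{2}
$$
We determine how much regularity of the data $b,\sigma,\Phi$ this requires.

Flandoli and Zanco [FZ, Theorem 5.4] proved a version of (2) on a product space of càdlàg paths. They take $\sigma$ constant and $b,\Phi$ of class $C_b^{2,\alpha}$, and they impose an additional "one-jump continuity" condition on the derivatives. They deduce (2) in the sense of Dupire [D] and Cont and Fournié [CF] at $C^1$ paths $\gamma$ with $\gamma'(0)=0$. The removal of this last restriction is left open [FZ, Remark 7.4].

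Uniqueness was later studied in [FRZ]. Semilinear equations were treated in [MOTZ], still with additive noise and one-jump continuity. Other results for smooth data are in [PW, R, DGR, GK]. Path-dependent diffusion coefficients are allowed in [WYZ, Theorem 3.4], which covers forward–backward Volterra systems and requires Lipschitz second derivatives.

For rougher data, [BLT] obtains the first vertical derivative under assumptions of $C^{1,\alpha}$ type. The second-order results for rough data in [DGR, BT] need nondegenerate noise and dependence on finitely many functionals of the path. The lack of smoothing in general is pointed out in [MOTZ], but we know of no earlier result that locates the threshold.

### 1.1. Notation

We write $\mathcal C$ and $\mathcal D$ for the spaces of continuous and càdlàg paths from $[-T,T]$ to $\mathbb R^d$, with the uniform norm $\|\cdot\|$. The letter $E$ stands for either space. Negative times are included to cover delay equations.

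The stopped path is $x_t=x(\cdot\wedge t)$, and a function $v$ is *nonanticipative* if $v(t,x)=v(t,x_t)$. A map is $C^{1,1}$ if its Fréchet derivative exists and is bounded and Lipschitz. The augmented filtration of $W$ is $(\mathcal F_t)$, and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm. We put $\sigma_0=b$ and $W^0(t)=t$. Constants $c$ may change from line to line.

Let $C_0^n$ be the space of continuous $\eta:[0,1]\to\mathbb R^n$ with $\eta(0)=0$. We set
$$
\rho_{t,h}(s)=\frac{(s-t)^+}{h}\wedge1,\qquad \eta^{t,h}=\eta\circ\rho_{t,h}.
$$
Thus $\eta^{t,h}$ moves from $0$ to $\eta(1)$ during $[t,t+h]$ and is constant elsewhere.

### 1.2. Main results

Definition 3.1 defines $\nabla$ and $\nabla^2$ through continuous perturbations of size $\sqrt h$ and duration $h$. With this definition we prove the following (Theorem 4.1).

**Theorem.** *If $b,\sigma,\Phi$ are $C^{1,1}$ in the path, uniformly in time, then $u$ is the unique solution of (2).*

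The coefficients need only be measurable in time and defined on continuous paths. No ellipticity is assumed. The regularity hypothesis is optimal (Theorem 6.2).

**Theorem.** *Let $\omega$ be a concave modulus of continuity that is not $O(r)$. There is a bounded $\Phi$, with a bounded derivative of modulus $\omega$, such that for $b=0$, $\sigma=1$ the derivative $\partial_tu(t,0)$ exists at no time.*

Finally, we determine when the usual second derivative can be used (Theorems 5.2, 7.1 and 7.2).

**Theorem.** *If the data are also $C^2$ on $\mathcal D$, then the Kolmogorov identity of [FZ] holds, and (2) holds in Dupire's sense at every path for almost every time. For $C^{1,1}$ data, Dupire's second derivative of $u$ at the zero path can fail to exist for almost every time.*

In particular, the Hölder condition, the one-jump condition and the constancy of $\sigma$ can all be removed from [FZ], as can the restrictions on $\gamma$.

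### 1.3. Some ideas about the proofs

A bounded bilinear map from $\mathcal C\times\mathcal C$ to a Hilbert space cannot be large on many disjoint time intervals. So it hardly sees how a path rises during a short interval $(t,t+h)$. We apply this to a weak limit of Hessians of the random variable $\Phi(X)$, which Rademacher's theorem supplies at nearby points. Girsanov's theorem then relates this limit to the actual increments of $Du$ in the directions of the noise.

Both counterexamples use smooth functions of $n$ samples of a path that detect when a Brownian motion was switched on. Their $C^2$ norms do not depend on $n$.

## 2. The stochastic equation

### 2.1. Framework

**Assumption 2.1.** The maps $\sigma_j:[0,T]\times E\to\mathbb R^d$, $0\le j\le m$, are nonanticipative and measurable in time. There is $K$ such that each of the maps $G=\Phi$ and $G=\sigma_j(t,\cdot)$ is Fréchet differentiable on $E$, with
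$$
|G(0)|+\|DG(x)\|\le K,\qquad \|DG(x)-DG(y)\|\le K\|x-y\| .
$$

This assumption is in force in Sections 2–5. The next one is used only where stated.

**Assumption 2.2.** In addition, each such $G$ is twice continuously Fréchet differentiable.

As in the treatment of Volterra equations by Viens and Zhang [VZ], it helps to let the initial path continue into the future. For $y\in E$ and $0\le t\le s\le T$, let $Z^{t,s,y}$ be the unique solution, with $Z-y$ continuous and adapted, of
$$
Z=y+\sum_{j=0}^m\int_t^{t\vee(\cdot\wedge s)}\sigma_j(r,Z)\,dW^j(r). \tag{3}
$$
It takes values in the separable set $y+\mathcal C$. Put
$$
F^t(y)=\Phi(Z^{t,T,y}),\qquad V(t,y)=\mathbb E F^t(y).
$$
Then $X^{t,x}=Z^{t,T,x_t}$ and $u(t,x)=V(t,x_t)$.

The process $Z^{t,T,y}$ solves (3) on $[s,T]$ with $y$ replaced by the $\mathcal F_s$-measurable path $Z^{t,s,y}$. Uniqueness and independence of increments therefore give
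$$
\mathbb E[F^t(y)\mid\mathcal F_s]=V(s,Z^{t,s,y}). \tag{4}
$$
This Markov property holds with any Lipschitz functional in place of $\Phi$.

### 2.2. Some properties of bilinear maps

For an open interval $J$, a *$J$-step* is a path in $E$ that vanishes to the left of $J$ and is constant to the right of $J$, endpoints included.

The next lemma is a relative of Mohammed's extension of bilinear forms to paths with one jump [M]. Its proof uses the classical argument with random signs.

**Lemma 2.3.** *Let $\mathcal H$ be a bounded bilinear map from $E\times E$ to a Hilbert space. In each of the cases below there is a bilinear map $\mathcal H_0$ on $\mathbb R^d\times\mathbb R^d$ such that, as $h\downarrow0$,*
$$
\sup\big\{\|\mathcal H(k,l)-\mathcal H_0(k(T),l(T))\|:\ k,l\text{ are }J_h\text{-steps of norm}\le1\big\}\to0. \tag{5}
$$

*(a) $E=\mathcal C$, $t\in[0,T)$ is arbitrary, and $J_h=(t,t+h)$.*

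*(b) $J_h=(t-h,t+h)$, and $t\in(-T,T)$ lies outside a countable set. One countable set serves for any norm-separable family of maps $\mathcal H$.*

*The analogous statements hold for bounded linear functionals.*

*Proof.* Let $\mathcal B_J$ be the set of paths of norm at most $1$ that vanish outside $J$. Put
$$
a(J)=\sup_{k,l\in\mathcal B_J}\|\mathcal H(k,l)\|,\qquad a_l(J)=\sup_{k\in\mathcal B_J}\big(\|\mathcal H(k,l)\|+\|\mathcal H(l,k)\|\big).
$$
Take finitely many disjoint intervals $I_i$, paths $k_i,l_i\in\mathcal B_{I_i}$, and independent random signs $\epsilon_i,\epsilon_i'$. Then
$$
\sum_{i,j}\|\mathcal H(k_i,l_j)\|^2=\mathbb E\Big\|\mathcal H\Big(\sum_i\epsilon_ik_i,\sum_j\epsilon_j'l_j\Big)\Big\|^2\le\|\mathcal H\|^2 .
$$
This computation, and the same one with one argument fixed, give
$$
\sum_ia(I_i)^2\le\|\mathcal H\|^2,\qquad \sum_ia_l(I_i)^2\le4\|\mathcal H\|^2\|l\|^2. \tag{6}
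$$
Let $\mathcal R$ be the countable set of ramps $\rho_{q,q'}e_i$, where $q,q'$ are rational and $(e_i)$ is the standard basis. We claim that
$$
a(J_h)\to0\quad\text{and}\quad a_l(J_h)\to0\ \text{ for all }l\in\mathcal R. \tag{7}
$$

In case (a), each element of $\mathcal B_{(t,t+h)}$ is a uniform limit of elements of $\mathcal B_{(t+h',t+h)}$ as $h'\downarrow0$. If a limit in (7) were positive, the same quantity would be bounded below on infinitely many disjoint intervals. This contradicts (6).

In case (b), (6) shows that each of the countably many limits exceeds $1/n$ at only finitely many $t$. Also, (7) is preserved under norm limits of $\mathcal H$, which covers separable families.

Now let $k,k',l$ be $J_h$-steps of norm at most $1$ with $k(T)=k'(T)$. Fix $\delta>h$ and a ramp $\rho=\rho_{q,q'}$ with rational parameters that rises inside $J_\delta$. Then $k-k'\in2\mathcal B_{J_h}$ and $l-\rho\,l(T)\in2\mathcal B_{J_\delta}$, so
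$$
\|\mathcal H(k-k',l)\|\le2\sum_ia_{\rho e_i}(J_h)+4a(J_\delta).
$$
The same bound holds with the arguments exchanged. Let $h\to0$ and then $\delta\to0$. We find that $\mathcal H_0(p,q)=\lim_h\mathcal H(\rho_{t,h}p,\rho_{t,h}q)$ exists and that (5) holds.

For a linear functional $\lambda$, take $\mathcal H(k,l)=\lambda(k)\,l(T)$. ∎

### 2.3. Differentiability of solutions to the SDE

**Theorem 2.4.**

*(i) For $p\ge2$, the map $y\mapsto Z^{t,s,y}-y\in L^p(\Omega;\mathcal C)$ is bounded in norm by $c(1+\|y\|)\sqrt{s-t}$. It is Fréchet differentiable, and its derivative is bounded and Lipschitz with constants $c\sqrt{s-t}$. For $s=T$ the map is continuous in $(t,y)$.*

*(ii) The maps $F^t:E\to L^2(\Omega)$ and $V(t,\cdot)$ are $C^{1,1}$, uniformly in $t$, and*
$$
\mathbb E\big[DF^t(y)[l]\mid\mathcal F_s\big]=DV(s,Z^{t,s,y})[DZ^{t,s,y}\,l]. \tag{8}
$$

*(iii) The derivative $DV$ is norm-continuous on $[0,T]\times E$. Under Assumption 2.2, $D^2V$ exists and is norm-continuous too.*

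The proof is by standard variational estimates and is given in the Appendix.

## 3. The Kolmogorov equation

Let $v:[0,T]\times E\to\mathbb R$ be nonanticipative and Fréchet differentiable in the path. For fixed $(t,x)$ with $t<T$, put
$$
Q_h(k)=v(t+h,x_t+k)-v(t+h,x_t)-Dv(t+h,x_t)[k].
$$

**Definition 3.1.** The *horizontal derivative* is
$$
\partial_tv(t,x)=\lim_{h\downarrow0}h^{-1}[v(t+h,x_t)-v(t,x)].
$$
The *vertical gradient* is the vector $\nabla v(t,x)$ such that
$$
Dv(t+h,x_t)[\eta^{t,h}]\to\nabla v(t,x)\cdot\eta(1)\quad\text{for every }\eta\in C_0^d .
$$
The *second vertical derivative along a subspace* $R\subset\mathbb R^d$ is the symmetric bilinear form $\nabla^2v(t,x)$ on $R$ such that
$$
h^{-1}Q_h(\sqrt h\,\eta^{t,h})\to\tfrac12\nabla^2v(t,x)(\eta(1),\eta(1))\quad\text{for every }R\text{-valued }\eta\in C_0^d .
$$

These are deterministic pointwise limits and do not refer to the SDE. For $v(t,x)=f(t,x(t))$ with $f\in C^{1,2}$, they are the ordinary derivatives of $f$.

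**Definition 3.2.** A nonanticipative function $v$ with $v(T,\cdot)=\Phi$ is a *solution* of (2) if:

1. $v(t,\cdot)$ is $C^{1,1}$, uniformly in $t$;
2. $|v(t+h,x_t)-v(t,x)|\le c(1+\|x\|)^2h$;
3. for every $x\in E$ and almost every $t$, the three derivatives exist at $(t,x)$, the second vertical one along the range of $\sigma(t,x)$, and they satisfy (2).

We call a time $t<T$ *regular for $x$* if, as $h\downarrow0$,
$$
\varepsilon_h^2:=h+\frac1h\sum_{j=0}^m\int_t^{t+h}|\sigma_j(r,x_t)-\sigma_j(t,x)|^2\,dr\to0 .
$$
If the coefficients are right-continuous in time, every $t<T$ is regular.

In general, let $S\subset E$ be separable, for instance $S=\mathcal C$. The set of stopped paths of elements of $S$ is separable, because $t\mapsto x_t$ is right-continuous. Apply Lebesgue's differentiation theorem on a countable dense subset of it, and use the Lipschitz bound on the $\sigma_j$. This shows that *almost every $t$ is regular for all $x\in S$ at once*.

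**Lemma 3.3.** *Let $v$ be nonanticipative and satisfy condition 1 above. Put*
$$
\Lambda_hv(t,x)=h^{-1}\big[\mathbb E\,v(t+h,X^{t,x})-v(t+h,x_t)\big].
$$
*Then $|\Lambda_hv(t,x)|\le c(1+\|x\|)^2$. If $t$ is regular for $x$ and the vertical derivatives in condition 3 exist at $(t,x)$, then at that point*
$$
\Lambda_hv\to b\cdot\nabla v+\frac12\sum_{j=1}^m\nabla^2v(\sigma_j,\sigma_j).
$$

*Proof.* Let $\Delta=Z^{t,t+h,x_t}-x_t$. Then
$$
h\Lambda_hv=Dv(t+h,x_t)[\mathbb E\Delta]+\mathbb EQ_h(\Delta),\qquad |Q_h(k)-Q_h(k')|\le c(\|k\|+\|k'\|)\|k-k'\| .
$$
The bound follows from $\|\mathbb E\Delta\|\le c(1+\|x\|)h$ and $\|\Delta\|_2\le c(1+\|x\|)\sqrt h$.

Let $\beta(r)=h^{-1/2}(W(t+rh)-W(t))$ for $r\in[0,1]$. Its law is Wiener measure for every $h$. With $c$ depending on $x$, the Cauchy–Schwarz and Doob inequalities give
$$
\|\mathbb E\Delta-h\rho_{t,h}\,b(t,x)\|\le ch\varepsilon_h,\qquad \|\Delta-\sqrt h\,\sigma(t,x)\beta^{t,h}\|_2\le c\sqrt h\,\varepsilon_h .
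$$
So we may replace $\mathbb E\Delta$ and $\Delta$ by these approximations, with total error $o(h)$. Definition 3.1 and dominated convergence under Wiener measure give the limit. ∎

## 4. Solution for $C^{1,1}$ data

We use the following form of Rademacher's theorem [A, P]: *a Lipschitz map from a separable Banach space to a Hilbert space has a bounded linear Gâteaux derivative at a dense set of points.*

**Theorem 4.1.** *Under Assumption 2.1, $u(t,x)=\mathbb E\,\Phi(X^{t,x})$ is the unique solution of (2). The derivatives exist and the equation holds at every $(t,x)$ such that $t$ is regular for $x$.*

*In particular, one null set of exceptional times serves for all continuous paths. There are no exceptional times in $[0,T)$ if $b$ and $\sigma$ are right-continuous in time.*

*Proof.* Let $t$ be regular for $x$. We may assume $x=x_t$. Write $\bar\sigma=\sigma(t,x)$ and $s=t+h$. The main point is to find a bilinear form $\Gamma$ on $\mathbb R^d$ such that, for all $w\in C_0^m$ and $\eta\in C_0^d$,
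$$
h^{-1/2}\big(DV(s,x+\sqrt h\,\bar\sigma w^{t,h})-DV(s,x)\big)[\eta^{t,h}]\to\Gamma(\bar\sigma w(1),\eta(1)). \tag{9}
$$

*Step 1: a candidate Hessian.* Let $(l_i)$ be dense in the unit ball of $\mathcal C$. The map $y\mapsto(2^{-i}DF^t(y)[l_i])_i$ is Lipschitz from $x+\mathcal C$ to the Hilbert space $\ell^2(L^2(\Omega))$. Choose points $y_n\to x$ at which it is Gâteaux differentiable. By density and Theorem 2.4(ii), the limit
$$
\mathcal H^n(k,l)=\lim_{\delta\to0}\delta^{-1}\big(DF^t(y_n+\delta k)-DF^t(y_n)\big)[l]
$$
exists in $L^2(\Omega)$ for all $k,l\in\mathcal C$. The bilinear maps $\mathcal H^n$ are uniformly bounded. After a diagonal extraction, $\mathcal H^n(k,l)$ converges weakly to $\mathcal H(k,l)$ for all $k,l$, where $\mathcal H$ is bounded and bilinear.

Let $\mathcal H_0$ be given by Lemma 2.3(a), and set $\Gamma=\mathbb E\mathcal H_0$. The values of $\mathcal H_0$ depend only on the increments of $W$ after $t$. By Blumenthal's law, $\mathbb E[\mathcal H_0\mid\mathcal F_s]\to\Gamma$ in $L^2$. Hence, uniformly over continuous $(t,s)$-steps $k,l$,
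$$
\big\|\mathbb E[\mathcal H(k,l)\mid\mathcal F_s]-\Gamma(k(T),l(T))\big\|_2\le o(1)\,\|k\|\,\|l\| . \tag{10}
$$

*Step 2: shifting the noise.* Fix $\eta\in C_0^d$ and a $C^1$ path $\nu\in C_0^m$. Constants may now depend on $x,\eta,\nu$. Put
$$
g(r)=h^{-1/2}\dot\nu\Big(\frac{r-t}h\Big),\qquad k=\sqrt h\,\bar\sigma\nu^{t,h}=\int_t^{t\vee(\cdot\wedge s)}\bar\sigma g\,dr,\qquad l=\eta^{t,h}.
$$
For $\theta\in[0,1]$, let
$$
M_\theta=\exp\Big(\theta\int_t^sg\cdot dW-\frac{\theta^2}2\int_t^s|g|^2dr\Big).
$$
Since $\int_t^s|g|^2dr$ does not depend on $h$, we have $\|M_\theta\|_2\le c$.

Let $Y^{\theta,y}$ solve (3) with the additional drift $\theta\sigma(r,Y^{\theta,y})g(r)$. By Girsanov's theorem,
$$
\phi(\theta,y):=\mathbb E\big[M_\theta\,DV(s,Z^{t,s,y})[l]\big]=\mathbb E\,DV(s,Y^{\theta,y})[l]. \tag{11}
$$
The first expression shows that $\phi$ is $C^1$ in $\theta$.

Since $\int_t^s|g|\,dr\le c\sqrt h$, the integral terms in the equation for $Y^{\theta,y}$ depend on the process with Lipschitz constant $c\sqrt h$ in $\|\cdot\|_2$. Take $h$ so small that this constant is at most $1/2$. For $\|y-x\|\le1$ we obtain $\|Y^{\theta,y}-y\|_2\le c\sqrt h$, and therefore
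$$
\frac1h\int_t^s\|\sigma(r,Y^{\theta,y})-\bar\sigma\|_2^2\,dr\le c(\varepsilon_h+\|y-x\|)^2. \tag{12}
$$
With $\beta$ as in Lemma 3.3, it follows that
$$
\|Y^{\theta,x}-x-\sqrt h\,\bar\sigma(\beta+\theta\nu)^{t,h}\|_2\le c\sqrt h\,\varepsilon_h . \tag{13}
$$

For $0<\delta\le1-\theta$, subtract the equations for $Y^{\theta+\delta,y}$ and $Y^{\theta,y+\delta k}$. The result consists of the difference of the integral terms with parameter $\theta$, plus
$$
\delta\int_t^{t\vee(\cdot\wedge s)}\big(\sigma(r,Y^{\theta+\delta,y})-\bar\sigma\big)g(r)\,dr .
$$
The first part is absorbed by the contraction estimate, and the second is bounded by (12). Since $DV(s,\cdot)$ is Lipschitz, (11) gives
$$
|\phi(\theta+\delta,y)-\phi(\theta,y+\delta k)|\le c\,\delta\sqrt h\,(\varepsilon_h+\|y-x\|). \tag{14}
$$

*Step 3: comparison with the Hessian.* By (8),
$$
\mathbb E\big[M_\theta DF^t(y)[l]\big]-\phi(\theta,y)=\mathbb E\big[M_\theta\,DV(s,Z^{t,s,y})[DZ^{t,s,y}\,l-l]\big].
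$$
By Theorem 2.4 and Hölder's inequality, the right side is Lipschitz in $y$ with constant $c\sqrt h$. So it changes by at most $c\delta h$ when $y$ is replaced by $y+\delta k$.

Take $y=y_n$ in (14), divide by $\delta$, and let $\delta\downarrow0$. Since $h\le\sqrt h\,\varepsilon_h$, we get
$$
\big|\partial_\theta\phi(\theta,y_n)-\mathbb E[M_\theta\mathcal H^n(k,l)]\big|\le c\sqrt h\,(\varepsilon_h+\|y_n-x\|).
$$
Integrate in $\theta$, and let $n\to\infty$ with $h$ fixed. Writing $\bar M=\int_0^1M_\theta\,d\theta$, we obtain
$$
\big|\phi(1,x)-\phi(0,x)-\mathbb E[\bar M\,\mathcal H(k,l)]\big|\le c\sqrt h\,\varepsilon_h .
$$
The variable $\bar M$ is $\mathcal F_s$-measurable, has mean $1$, and is bounded in $L^2$. Hence (10) yields
$$
h^{-1/2}\big(\phi(1,x)-\phi(0,x)\big)\to\Gamma(\bar\sigma\nu(1),\eta(1)). \tag{15}
$$

*Step 4: removing the expectation.* Let $\psi_h(w)$ be the left side of (9) minus the right side. The functions $\psi_h$ are uniformly Lipschitz on $C_0^m$ and vanish at $0$. By (11), (13) and (15),
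$$
\mathbb E\psi_h(\beta+\nu)-\mathbb E\psi_h(\beta)\to0 .
$$
Since $C_0^m$ is separable, every sequence $h\downarrow0$ has a subsequence along which $\psi_h$ converges pointwise to a Lipschitz function $\psi$. This limit satisfies $\mathbb E\psi(\beta+\nu)=\mathbb E\psi(\beta)$ for all $C^1$ paths $\nu\in C_0^m$.

By the Cameron–Martin formula, $\psi(\beta)-\mathbb E\psi(\beta)$ is orthogonal to all the exponentials $\exp(\int_0^1\dot\nu\cdot d\beta)$. These are total in $L^2$ of Wiener measure, so $\psi$ is almost everywhere constant. Wiener measure has full support in $C_0^m$ and $\psi$ is continuous, so $\psi\equiv\psi(0)=0$. This proves (9).

*Step 5: existence.* On paths stopped at $s$, the functions $u(s,\cdot)$ and $V(s,\cdot)$ agree. By Theorem 2.4(iii) and Lemma 2.3(a), $\nabla u(t,x)$ exists, and
$$
\nabla u(t,x)\cdot p=\lim_{h\downarrow0}DV(t,x_t)[\rho_{t,h}\,p]. \tag{16}
$$
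If $\eta$ takes values in the range of $\bar\sigma$, write $\eta=\bar\sigma w$ with $w\in C_0^m$. By (9) and dominated convergence,
$$
\frac{Q_h(\sqrt h\,\eta^{t,h})}h=\int_0^1\frac{\big(DV(s,x+\theta\sqrt h\,\eta^{t,h})-DV(s,x)\big)[\eta^{t,h}]}{\sqrt h}\,d\theta\to\tfrac12\Gamma(\eta(1),\eta(1)).
$$
Thus $\nabla^2u(t,x)$ exists along the range of $\bar\sigma$, where it is the symmetric part of $\Gamma$.

Finally, (4) gives $\Lambda_hu(t,x)=-h^{-1}[u(t+h,x_t)-u(t,x)]$ at every point. Lemma 3.3 now gives condition 2 of Definition 3.2, and also equation (2) at regular times. Condition 1 is Theorem 2.4(ii).

*Step 6: uniqueness.* Let $v$ be a solution and fix any $(t,x)$. By conditions 1 and 2, $v$ is continuous on $[t,T]\times(x_t+\mathcal C)$. So $f(r)=\mathbb E\,v(r,X^{t,x})$ is continuous on $[t,T]$. Put
$$
G_h(r,y)=h^{-1}\big[\mathbb E\,v(r+h,X^{r,y})-v(r,y)\big].
$$
This function is continuous on $[t,T-h]\times(x_t+\mathcal C)$. By Lemma 3.3 and Definition 3.2, it is bounded by $c(1+\|y\|)^2$, and for each $y$ it tends to $0$ for almost every $r$. The Markov property and dominated convergence give
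$$
f(T)-f(t)=\lim_{h\downarrow0}\int_t^{T-h}\frac{f(r+h)-f(r)}h\,dr=\lim_{h\downarrow0}\mathbb E\int_t^{T-h}G_h(r,X^{t,x})\,dr=0 .
$$
Hence $v(t,x)=u(t,x)$. ∎

## 5. Solution in the product space

We first express the vertical derivatives through Fréchet derivatives at a fixed time.

**Proposition 5.1.** *Let $S\subset E$ be separable. For all $t\in[0,T)$ outside a countable set, the following holds for every $x\in S$. If $(k_n)$ is a bounded sequence in $E$ with $k_n=0$ on $[-T,t-1/n]$ and $k_n(t)=p$, then*
$$
\nabla u(t,x)\cdot p=\lim_nDu(t,x)[k_n].
$$
*Under Assumption 2.2, moreover, $\nabla^2u(t,x)$ exists along $\mathbb R^d$ and*
$$
\nabla^2u(t,x)(p,p)=\lim_nD^2u(t,x)(k_n,k_n).
$$
*When $E=\mathcal D$, one may take $k_n=p\mathbf 1_{[t,T]}$.*

*Proof.* We prove the second formula. By Theorem 2.4(iii), the family $\{D^2V(r,x_r):r\in[0,T],\,x\in S\}$ is norm-separable. Take $t$ outside the countable set that Lemma 2.3(b) assigns to it. Taylor's formula and the continuity of $D^2V$ give
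$$
h^{-1}Q_h(\sqrt h\,\eta^{t,h})=\tfrac12D^2V(t,x_t)(\eta^{t,h},\eta^{t,h})+o(1).
$$
Also, $D^2u(t,x)(k_n,k_n)=D^2V(t,x_t)((k_n)_t,(k_n)_t)$. Both $\eta^{t,h}$ and $(k_n)_t$ are steps on intervals shrinking to $t$. So, when $\eta(1)=p$, (5) shows that the form has the same limit along both.

The first formula follows in the same way from (16). ∎

We now take the setting of [FZ], where the data are functions of a window of length $T$:
$$
\sigma_j(t,x)=\hat\sigma_j\big(t,x(t+\cdot)|_{[-T,0]}\big),\qquad \Phi(x)=\hat\Phi\big(x(T+\cdot)|_{[-T,0]}\big).
$$
Write $\hat b=\hat\sigma_0$. For a path $y$ on $[-T,0]$, put
$$
\tau_ty(r)=y\big((-T)\vee((r-t)\wedge0)\big),\qquad U(t,y)=u(t,\tau_ty).
$$
The product space of [FZ] is identified with the space of càdlàg paths on $[-T,0]$, and $U$ is the function studied there. The operators of [FZ] become
$$
Ay=\dot y\,\mathbf 1_{[-T,0)},\qquad B=\hat b\,\mathbf 1_{\{0\}},\qquad \Sigma_j=\hat\sigma_j\mathbf 1_{\{0\}} .
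$$

**Theorem 5.2.** *Let $E=\mathcal D$. For all $t\in[0,T]$ and $y\in C^1([-T,0];\mathbb R^d)$,*
$$
U(t,y)-\hat\Phi(y)=\int_t^T\Big\{DU(r,y)[Ay+B(r,y)]+\frac12\sum_{j=1}^m\nabla^2u(r,\tau_ry)(\hat\sigma_j,\hat\sigma_j)\Big\}\,dr, \tag{17}
$$
*where $\hat\sigma_j=\hat\sigma_j(r,y)$. Under Assumption 2.2, $U(r,\cdot)$ is of class $C^2$, and the terms of the sum may be replaced by $D^2U(r,y)(\Sigma_j,\Sigma_j)$.*

For constant $\sigma$, the last form is identity (26) of [FZ].

*Proof.* The quotients $q_h=h^{-1}(\tau_{t+h}y-\tau_ty)$ are bounded by $\|\dot y\|$. With Theorem 4.1, this shows that $U(\cdot,y)$ is Lipschitz. So it suffices to compute its right derivative almost everywhere. At regular times, the continuity of $DV$ gives
$$
h^{-1}[U(t+h,y)-U(t,y)]=DV(t,\tau_ty)[q_h]+\partial_tu(t,\tau_ty)+o(1).
$$

On $\mathcal C$, the functional $DV(t,\tau_ty)$ is a vector measure $\mu$. It is carried by $[t-T,T]$, because $V(t,\cdot)$ does not depend on earlier values of the path. Apply Lemma 2.3(b) to the separable family $DV([0,T]\times\mathcal C)$. It shows that $\mu(\{t-T\})=0$ for all but countably many $t$. Also, $\mu((t,T])=\nabla u(t,\tau_ty)$ by (16).

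On $(t-T,T]$ we have $q_h\to-\tau_t\dot y+\dot y(0)\mathbf 1_{(t,T]}$ pointwise. Dominated convergence and (2) now give, for almost every $t$,
$$
-\frac d{dt}U(t,y)=DU(t,y)[\dot y]+(\hat b-\dot y(0))\cdot\nabla u+\frac12\sum_{j=1}^m\nabla^2u(\hat\sigma_j,\hat\sigma_j).
$$
Since $\tau_t(p\mathbf 1_{\{0\}})=p\mathbf 1_{[t,T]}$, both assertions follow from Proposition 5.1 and Theorem 2.4(iii). ∎

## 6. Examples

Assumption 2.1 allows functions such as
$$
b(t,x)=f\Big(t,\,x(t),\,x(t-\delta),\,\int_{[-T,t]}g(x(r))\,\mu(dr)\Big),
$$
and the same for $\sigma$. Here $0<\delta\le T$, $\mu$ is a finite measure, and $g$ and $f(t,\cdot)$ are bounded and $C^{1,1}$, uniformly in $t$, with $f$ measurable in $t$.

We now show that the assumption cannot be weakened. Take $T=d=m=1$, $b=0$ and $\sigma=1$. With $W^{(t)}=W(\cdot\vee t)-W(t)$, we have $u(t,x)=\mathbb E\,\Phi(x_t+W^{(t)})$.

### 6.1. Detecting the starting time

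Give $\mathbb R^{n+1}$ the maximum norm and coordinates $z_0,\dots,z_n$.

**Lemma 6.1.** *For each $n$ there are smooth functions $a_0,\dots,a_n\ge0$ on $\mathbb R^{n+1}$ with sum $1$ and the following properties.*

*(a) $\sum_i(\|Da_i(z)\|+\|D^2a_i(z)\|)\le c$, with $c$ independent of $n$ and $z$.*

*(b) Let $z$ be random, with $z_0=\dots=z_i=0$. Suppose that each $z_{i+q}$, $q\ge1$, is Gaussian with any mean and variance at least $q/2$. Then $\mathbb P(a_i(z)\ge7/8)\ge7/8$.*

*Proof.* Fix a smooth $g:\mathbb R\to[1/10,1]$ with $g(0)=1/10$ and $g=1$ outside $(-1,1)$. Put $\lambda_j=2^{j/4}/100$ and
$$
\chi_i(z)=\prod_{j\ge0:\ i+2^j\le n}g(z_{i+2^j}/\lambda_j),\qquad a_i=\chi_i\prod_{q<i}(1-\chi_q).
$$
Thus $a_i$ is the probability that, in independent trials with success probabilities $\chi_0,\dots,\chi_n$, the first success occurs at $i$. Since $\chi_n=1$, the $a_i$ sum to $1$.

(a) The series $\sum_j(\lambda_j^{-1}+\lambda_j^{-2})$ converges, so $\log\chi_i$ has uniformly bounded first and second derivatives. Hence $\|D\chi_i\|+\|D^2\chi_i\|\le c\chi_i$. Each $a_i$ is affine in each $\chi_r$, and for $r<r'$,
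$$
\sum_i\Big|\frac{\partial a_i}{\partial\chi_r}\Big|\le2\prod_{q<r}(1-\chi_q),\qquad \sum_i\Big|\frac{\partial^2a_i}{\partial\chi_r\partial\chi_{r'}}\Big|\le2\prod_{q<r',\,q\ne r}(1-\chi_q).
$$
By the chain rule, the sum in (a) is at most
$$
c\sum_r\chi_r\prod_{q<r}(1-\chi_q)+c\sum_{r<r'}\chi_r\chi_{r'}\prod_{q<r',\,q\ne r}(1-\chi_q).
$$
These two sums are the probabilities of at least one and at least two successes. Each is at most $1$.

(b) For $1\le q\le i$, the factors of $\chi_{i-q}$ with $2^j\le q$ equal $1/10$. Therefore
$$
\sum_{r<i}\chi_r\le\sum_{j\ge0}2^j10^{-j-1}=\frac18 .
$$
Bounding the Gaussian densities gives
$$
\mathbb P(\chi_i\ne1)\le\sum_{j\ge0}\frac{2\lambda_j}{\sqrt{\pi2^j}}<\frac18 .
$$
On $\{\chi_i=1\}$ we have $a_i\ge7/8$. ∎

For $h=1/n$, write $a_i^h(x)=a_i\big((x(qh)/\sqrt h)_{0\le q\le n}\big)$. These are smooth functions on $\mathcal D$.

### 6.2. Failure below $C^{1,1}$

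A concave modulus of continuity either satisfies $\omega(r)\le cr$ or satisfies $\omega(r)/r\to\infty$ as $r\downarrow0$. Theorem 4.1 covers the first case, and the next theorem covers the second.

**Theorem 6.2.** *Let $\omega$ be concave and nondecreasing, with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\downarrow0$. There is a bounded $\Phi:\mathcal D\to\mathbb R$, with bounded derivative and $\|D\Phi(x)-D\Phi(y)\|\le\omega(\|x-y\|)$, such that*
$$
\limsup_{s\downarrow t}\frac{|u(s,0)-u(t,0)|}{s-t}=\infty\qquad\text{for every }t\in[0,1).
$$

So neither (2) nor (17) can hold at the zero path, whatever meaning is given to the vertical derivatives.

*Proof.* For $h=1/n$, let $\Phi_h=h\sum_i(-1)^ia_i^h$ and $f_h(t)=\mathbb E\,\Phi_h(W^{(t)})$. By Lemma 6.1,
$$
|\Phi_h|\le h,\qquad\|D\Phi_h\|\le c\sqrt h,\qquad\|D^2\Phi_h\|\le c,
$$
$$
(-1)^if_h(ih)\ge h\big(2(7/8)^2-1\big)>h/2 .
$$
For $t<s$, the process $W^{(t)}-W^{(s)}$ is centered and independent of $W^{(s)}$, and its mean squared norm is at most $4(s-t)$. By Taylor's formula, the functions $f_h$ have a common Lipschitz constant $L\ge1$. Concavity of $\omega$ gives, with $r=\|x-y\|$,
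$$
\|D\Phi_h(x)-D\Phi_h(y)\|\le c\min(r,\sqrt h)\le c\,\frac{\sqrt h}{\omega(\sqrt h)}\,\omega(r).
$$

Let $A_k=(1+4L)^k$, so that $L\sum_{j<k}A_j\le A_k/4$. Choose $h_k=1/n_k$ decreasing so fast that
$$
A_k\sqrt{h_k}/\omega(\sqrt{h_k})\le2^{-k},\qquad A_{k+1}h_{k+1}\le A_kh_k/9 .
$$
The series $\Phi=\sum_kA_k\Phi_{h_k}$ and its derivative converge uniformly, and $D\Phi$ has modulus $c\,\omega$. For consecutive points $s,s'$ of the grid of mesh $h_k$,
$$
|u(s,0)-u(s',0)|\ge A_kh_k-Lh_k\sum_{j<k}A_j-2\sum_{j>k}A_jh_j\ge A_kh_k/2 .
$$
For large $k$ there are two such points in $[t,t+2h_k]$. One of them gives a difference quotient at $t$ of size at least $A_k/8$. Dividing $\Phi$ by a constant completes the proof. ∎

**Remark 6.3.** The same threshold applies to $b$ and to $\sigma$ separately. Let $\Psi$ be the functional just constructed, scaled so that $|\Psi|\le1/4$. Put $f(t)=\mathbb E\,\Psi(W^{(t)})$ and take $T=2$.

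For the drift, take $\sigma=1$, $b(r,x)=\Psi(x)\mathbf 1_{r\ge1}$ and $\Phi(x)=x(2)$. Then $u(t,0)=f(t)$ for $t<1$.

For the diffusion coefficient, take $d=m=2$, $b=0$, $\Phi(x)=\cos x^{(2)}(2)$ and $\sigma=\operatorname{diag}(1,\varsigma)$. Here $\varsigma=1$ before time $1$, and $\varsigma=\big(-2\log(\frac12+\Psi(x^{(1)}))\big)^{1/2}$ afterwards. Then $u(t,0)=e^{-(1-t)/2}(\frac12+f(t))$ for $t<1$.

Both equations are uniformly elliptic.

The optimality proved here concerns classes of data defined by a modulus of continuity. Particular rough functionals may behave better, as in [BT]. We make no claim about the running maximum.

## 7. Comparison with path-dependent calculus

Let $E=\mathcal D$. Dupire's horizontal derivative is our $\partial_t$. His vertical derivatives are the derivatives of $z\mapsto u(t,x+z\mathbf 1_{[t,T]})$ at $z=0$.

**Theorem 7.1.** *Let Assumptions 2.1 and 2.2 hold on $\mathcal D$. For every $x\in\mathcal D$, the function $u$ satisfies (2) in Dupire's sense at all regular times outside a countable set. One countable set serves for all continuous paths.*

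*Proof.* Combine Theorem 4.1 with Proposition 5.1 for $k_n=p\mathbf 1_{[t,T]}$. ∎

The countable set cannot be avoided. For the one-dimensional heat equation, take any distinct $t_n\in[0,T)$ and $\Phi(x)=\sum_n2^{-n}\cos x(t_n)$. Then
$$
u(t,x)=\sum_n2^{-n}e^{-(t_n-t)^+/2}\cos x(t_n\wedge t).
$$
With Dupire's derivatives, the left side of (2) at $(t_n,0)$ equals $-2^{-n-1}$.

Our last result shows that Theorem 7.1 fails without Assumption 2.2. This is why Theorem 4.1 uses Definition 3.1.

**Theorem 7.2.** *Let $T=d=m=1$, $b=0$ and $\sigma=1$. There is a bounded $C^{1,1}$ function $\Phi$ on $\mathcal D$ such that, for almost every $t$, the map $z\mapsto u(t,z\mathbf 1_{[t,1]})$ has no second-order Taylor expansion at $0$.*

*Proof. Step 1: the scales.* Put $n_1=100$, $m_k=\lceil4\log n_k\rceil\ge19$, $n_{k+1}=m_kn_k$ and $h_k=1/n_k$. With $\ell_k=\log n_k$, we have $m_k\le5\ell_k$ and $\ell_{k+1}-\ell_k\le\log(5\ell_k)$. Hence
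$$
\sum_k\frac5{m_k}\ge\sum_k\frac{\ell_{k+1}-\ell_k}{\ell_k\log(5\ell_k)}\ge\int_{\ell_1}^\infty\frac{d\ell}{\ell\log(5\ell)}=\infty .
$$
The sets $L_k=\bigcup_{0\le i<n_k}(ih_k,\,ih_k+h_{k+1}]$ are independent under Lebesgue measure on $(0,1]$, and $L_k$ has measure $1/m_k$. By the Borel–Cantelli lemma, almost every $t$ lies in infinitely many of them.

*Step 2: the functional.* Fix a smooth $\gamma:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put
$$
\Delta_{k,i}x=\frac{x(ih_k+h_{k+1})-x(ih_k)}{\sqrt{h_k}},\qquad \alpha_k(x)=\sum_{i<n_k}a_i^{h_k}(x)\,\gamma(\Delta_{k,i}x),
$$
$$
\Phi_k=h_k\,\gamma(4\alpha_k)\prod_{j<k}\big(1-\gamma(8\alpha_j)\big),\qquad\Phi=\sum_k\Phi_k .
$$
Lemma 6.1(a) gives $\|D\alpha_k\|\le ch_k^{-1/2}$ and $\|D^2\alpha_k\|\le ch_k^{-1}$. Since $\sum_{j\le k}h_j^{-1/2}\le2h_k^{-1/2}$, we get $\|D\Phi_k\|\le c\sqrt{h_k}$ and $\|D^2\Phi_k\|\le c$.

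The function $\Phi_k$ vanishes outside the closed set $\{\alpha_k\ge1/2,\ \alpha_j\le3/8\text{ for }j<k\}$. These sets are pairwise disjoint, so every finite sum of the $\Phi_k$ has Hessian bounded by $c$. Thus $\Phi$ and its tails $\Phi_{>N}=\sum_{k>N}\Phi_k$ are $C^{1,1}$, with a common constant.

*Step 3: the remainder.* Fix $t$ in infinitely many $L_k$, and let $e=\mathbf 1_{[t,1]}$. Put
$$
R_N(z)=z^{-2}\big(\Phi_{>N}(W^{(t)}+ze)-\Phi_{>N}(W^{(t)})-z\,D\Phi_{>N}(W^{(t)})[e]\big).
$$
Then $|R_N(z)|\le c$. Suppose that a second-order expansion exists. Since $\Phi-\Phi_{>N}$ is smooth with bounded Hessian, $\mathbb ER_N(z)$ then has a limit as $z\to0$, for every $N$.

Let $G_N$ be the event that $|\Delta_{k,i}W^{(t)}|\le1$ for all $k>N$ and all $i$. These increments have variance at most $1/m_k$, so
$$
p_N:=\mathbb P(G_N^c)\le\sum_{k>N}2n_ke^{-m_k/2}\le\sum_{k>N}\frac2{n_k}.
$$
In particular, $p_0<1/40$ and $p_N\to0$.

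On $G_N$, the function $\Phi_{>N}$ and its derivative vanish at $W^{(t)}+ze$ for every $z\le0$. Hence on $G_N$ we have $R_N(z)=0$ for $z<0$ and $R_N(z)\ge0$ for $z>0$. In particular, $\mathbb ER_N(z)\le cp_N$ for $z<0$.

Now take $k>N$ with $t\in(ih_k,ih_k+h_{k+1}]$, and let $z=4\sqrt{h_k}$ and $x=W^{(t)}+ze$. By Lemma 6.1(b), the event $G_0\cap\{a_i^{h_k}(x)\ge7/8\}$ has probability greater than $1/2$. On this event:

- $\Delta_{k,i}x\ge3$, so $\alpha_k(x)\ge7/8$;
- for $j<k$, every $\Delta_{j,i'}x$ is at most $1+4/\sqrt{19}<2$, so $\alpha_j(x)=0$.

There $\Phi_{>N}(x)=h_k$, and so $R_N(z)=1/16$. It follows that $\mathbb ER_N(z)\ge1/32-cp_N$ along a sequence $z\downarrow0$. For large $N$ this contradicts the existence of the limit. ∎

## Appendix: Proof of Theorem 2.4

Suppose that $\zeta=\sum_j\int_t^{t\vee(\cdot\wedge s)}f_j\,dW^j$ lies in $L^p$ and that $|f_j(r)|\le K\|\zeta_r\|+a(r)$. The Burkholder–Davis–Gundy, Minkowski and Gronwall inequalities give
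$$
\|\zeta\|_p^2\le c\int_t^s\|a(r)\|_p^2\,dr. \tag{A1}
$$

*First derivative.* Write $Z=Z^{t,s,y}$, and let $\xi^l$ solve
$$
\xi^l=l+\sum_j\int_t^{t\vee(\cdot\wedge s)}D\sigma_j(r,Z)[\xi^l]\,dW^j(r).
$$
Primes refer to $y+k$ in place of $y$. We apply (A1) successively, for all $p$, with the following choices.

| $\zeta$ | $a(r)/K$ | bound on $\lVert\zeta\rVert_p/\sqrt{s-t}$ |
|---|---|---|
| $Z-y$ | $1+\lVert y\rVert$ | $c(1+\lVert y\rVert)$ |
| $Z'-Z-k$ | $\lVert k\rVert$ | $c\lVert k\rVert$ |
| $\xi^l-l$ | $\lVert l\rVert$ | $c\lVert l\rVert$ |
| $Z'-Z-\xi^k$ | $\lVert Z'-Z\rVert^2$ | $c\lVert k\rVert^2$ |
| $\xi'^l-\xi^l$ | $\lVert Z'-Z\rVert\,\lVert\xi^l\rVert$ | $c\lVert k\rVert\,\lVert l\rVert$ |

This proves the estimates in (i), with $DZ\,l=\xi^l$. To compare two initial times $t,t'$, start both equations at $t\wedge t'$ and set the coefficients of the later one to zero in between. Then (A1) bounds the difference by $c(1+\|y\|)|t-t'|^{1/2}$, which gives the continuity in (i).

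For any $C^{1,1}$ function $G$, Taylor's formula and Hölder's inequality now show that $y\mapsto G(Z)\in L^2(\Omega)$ is $C^{1,1}$, with derivative $l\mapsto DG(Z)[\xi^l]$. Taking $G=\Phi$ gives the regularity in (ii). Taking $G=V(s,\cdot)$ and differentiating (4) gives (8). The expectation of (8) yields
$$
\|DV(t,y)-DV(s,y)\|\le c(1+\|y\|)\sqrt{s-t},
$$
so $DV$ is continuous.

*Second derivative.* Let Assumption 2.2 hold and take $s=T$. All limits below can be checked along sequences of paths and directions. We may therefore take operator norms on the separable closed subspace spanned by those sequences and $\mathcal C$. This makes them measurable also when $E=\mathcal D$.

Let $\zeta^{k,l}$ solve
$$
\zeta^{k,l}=\sum_j\int_t^{t\vee\cdot}\big(D\sigma_j(r,Z)[\zeta^{k,l}]+D^2\sigma_j(r,Z)(\xi^k,\xi^l)\big)\,dW^j(r).
$$
By (A1), $\|\zeta^{k,l}\|_p\le c\|k\|\|l\|$. The process $\xi'^l-\xi^l-\zeta^{k,l}$ satisfies (A1) with
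$$
a(r)=\big(\kappa(r)\|Z'-Z\|+K\|Z'-Z-\xi^k\|\big)\|\xi'^l\|+K\|\xi^k\|\,\|\xi'^l-\xi^l\|,
$$
where
$$
\kappa(r)=\max_j\int_0^1\big\|D^2\sigma_j(r,Z+\theta(Z'-Z))-D^2\sigma_j(r,Z)\big\|\,d\theta .
$$
We have $\kappa(r)\le2K$, and $\kappa(r)\to0$ in probability as $\|k\|\to0$. Dominated convergence gives $\|\xi'^l-\xi^l-\zeta^{k,l}\|_p=o(\|k\|)\|l\|$. The same decomposition with $\Phi$ in place of $\sigma_j$ shows that the Fréchet derivative of $DV(t,\cdot)$ is
$$
D^2V(t,y)(k,l)=\mathbb E\big[D^2\Phi(Z)(\xi^k,\xi^l)+D\Phi(Z)[\zeta^{k,l}]\big]. \tag{A2}
$$

*Continuity.* Let $(t',y')\to(t,y)$, and let primes now refer to $(t',y')$. Then $Z'\to Z$ in every $L^p$. Hence $\|D^2\sigma_j(r,Z')-D^2\sigma_j(r,Z)\|$ and $\|D^2\Phi(Z')-D^2\Phi(Z)\|$ tend to $0$ boundedly in probability. Comparing initial times as above, (A1) gives first $\xi'^l\to\xi^l$ and then $\zeta'^{k,l}\to\zeta^{k,l}$. Both limits hold in every $L^p$, uniformly for $\|k\|,\|l\|\le1$. By (A2), $D^2V$ is norm-continuous. ∎

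## References

[A] N. Aronszajn, Differentiability of Lipschitzian mappings between Banach spaces, *Studia Math.* 57 (1976), 147–190.

[BLT] B. Bouchard, G. Loeper and X. Tan, Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability, arXiv:2107.01956.

[BT] B. Bouchard and X. Tan, On the regularity of solutions of some linear parabolic path-dependent PDEs, arXiv:2310.04308.

[CF] R. Cont and D.-A. Fournié, Functional Itô calculus and stochastic integral representation of martingales, *Ann. Probab.* 41 (2013), 109–133.

[DGR] C. Di Girolami and F. Russo, About classical solutions of the path-dependent heat equation, arXiv:1804.03845.

[D] B. Dupire, Functional Itô calculus, Bloomberg Portfolio Research Paper 2009-04 (2009).

[FRZ] F. Flandoli, F. Russo and G. Zanco, Infinite-dimensional calculus under weak spatial regularity of the processes, *J. Theoret. Probab.* 31 (2018), 789–826.

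[FZ] F. Flandoli and G. Zanco, An infinite-dimensional approach to path-dependent Kolmogorov equations, *Ann. Probab.* 44 (2016), 2643–2693.

[GK] B. Gess and V. Konarovskyi, Higher-order Gaussian approximations on path space for the simple symmetric exclusion process, arXiv:2610.13308.

[MOTZ] F. Masiero, C. Orrieri, G. Tessitore and G. Zanco, Semilinear Kolmogorov equations on the space of continuous functions via BSDEs, arXiv:1910.05114.

[M] S.-E. A. Mohammed, *Stochastic Functional Differential Equations*, Pitman, 1984.

[PW] S. Peng and F. Wang, BSDE, path-dependent PDE and nonlinear Feynman–Kac formula, arXiv:1108.4317.

[P] R. R. Phelps, Gaussian null sets and differentiability of Lipschitz map on Banach spaces, *Pacific J. Math.* 77 (1978), 523–531.

[R] M. Rosestolato, Functional Itō calculus in Hilbert spaces and application to path-dependent Kolmogorov equations, arXiv:1606.06326.

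[VZ] F. Viens and J. Zhang, A martingale approach for fractional Brownian motions and related path dependent PDEs, *Ann. Appl. Probab.* 29 (2019), 3489–3540.

[WYZ] H. Wang, J. Yong and J. Zhang, Path dependent Feynman–Kac formula for forward backward stochastic Volterra integral equations, arXiv:2004.05825.
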